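\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Limiting embeddings by truncation]{A short proof of the limiting embedding theorem for anisotropic Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kolyada estimated the Lorentz norm of a function by its anisotropic Besov seminorms, with the sharp behaviour of the constant as some of the smoothness exponents tend to 1. We give a short elementary proof of this theorem in the whole range of its parameters, and of the rearrangement estimate behind it. The proof consists in truncating the function and averaging the translates of each truncation over a box.
\end{abstract}

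\maketitle

\section{Introduction}

Bourgain, Brezis and Mironescu \cite{BBM} discovered how the constant in the fractional Sobolev inequality behaves when the smoothness approaches 1. For $1/2\le\alpha<1$, $1\le p<n/\alpha$ and $f\in L^p(\R^n)$, their result reads
$$
\|f\|_{np/(n-\alpha p)}^p\le \frac{c\,(1-\alpha)}{(n-\alpha p)^{p-1}}
\int_{\R^n}\int_{\R^n}\frac{|f(x)-f(y)|^p}{|x-y|^{n+\alpha p}}\,dx\,dy,
$$
with $c$ independent of $\alpha$. The factor $1-\alpha$ allows one to recover the ordinary Sobolev inequality in the limit. Shorter proofs are due to Maz'ya and Shaposhnikova \cite{MS}, and to Kolyada and Lerner \cite{KL}, who also obtained the inequality in Lorentz norms.

The anisotropic version was established by Kolyada \cite{K23}, who derived it from an estimate of the rearrangement $f^*$ by partial moduli of continuity. We prove that estimate in the following form. Here $L^r_*$ stands for $L^r(\R_+,dt/t)$; the remaining notation is explained in Section 2.

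\begin{teo}\label{REAR}
Let $1\le p<\infty$, $f\in L^p(\R^n)$ and $\varphi(t)=f^*(t)-f^*(2t)$. One can find measurable functions $u_1,\dots,u_n\colon\R_+\to(0,\infty)$ such that
\begin{equation}\label{prod}
u_1(t)\cdots u_n(t)\le t\qquad(t>0)
\end{equation}
and, whenever $1\le j\le n$, $h>0$ and $p\le r\le\infty$,
\begin{equation}\label{rear}
\left\|t^{1/p}\varphi(t)\min\left(1,\frac{h}{u_j(t)}\right)\right\|_{L^r_*}
\le 384\,n\,\omega_j(f;h)_p .
\end{equation}
\end{teo}

The two inequalities of \cite[Theorem 1.1]{K23} are the cases $r=p$ and $r=\infty$ of (\ref{rear}), with $t$ restricted to the set where $u_j(t)\ge h$.

Our main purpose is a simple proof of the embedding theorem \cite[Theorem 1.2]{K23}.

\begin{teo}[Kolyada]\label{MAIN}
Suppose that $n\ge2$, $1\le p<\infty$, and that $0<\beta_j<1$, $p\le\theta_j\le\infty$ for $j=1,\dots,n$. Define $\beta$, $\theta$ and $q$ by
$$
\frac n\beta=\sum_{j=1}^n\frac1{\beta_j},\qquad
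\frac1\theta=\frac\beta n\sum_{j=1}^n\frac1{\beta_j\theta_j},\qquad
\frac1q=\frac1p-\frac\beta n,
$$
and suppose that $p<n/\beta$. Then every $f\in B^{\beta_1,\dots,\beta_n}_{p,\theta_1,\dots,\theta_n}(\R^n)$ satisfies
\begin{equation}\label{main}
\|f\|_{q,\theta}\le c\prod_{j=1}^n
\Big[(1-\beta_j)^{1/\theta_j}\|f\|_{b^{\beta_j}_{p,\theta_j;j}}\Big]^{\beta/(n\beta_j)},
\qquad c=\frac{768\,n}{1-2^{-1/q}}.
\end{equation}
\end{teo}

The form of $c$ is an essential part of the statement. The proof in \cite{K23} gives $c=c(p,n)/(1-2^{-1/q})$, so we lose nothing in this respect. In fact we obtain (\ref{main}) with $\beta_j(1-\beta_j)$ in place of $1-\beta_j$.

The case $\theta_1=\dots=\theta_n=p$ goes back to \cite{K06}. For $\theta\le q$, inequality (\ref{main}) is also a consequence of an estimate for iterated rearrangements; see \cite{K07} and \cite[Section 5]{K23}. Related inequalities in Lebesgue norms were obtained in \cite{CK}, \cite{CKW}. The only proof of the general case known to us is that of \cite{K23}. It starts by passing to an iterated rearrangement of $f$, which requires the Oswald--Wik inequality to control the moduli of continuity. It then constructs nested sets with minimal projections, applies the Loomis--Whitney inequality to them, and estimates derivatives of Steklov means between level sets.

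None of these steps is needed below. We use two observations instead. First, if $g$ is supported on a set of measure $s$, then it cannot be almost invariant under all translations from a box of volume greater than $2s$. This attaches to $g$ a length in each coordinate direction (Lemma \ref{BOX}). Second, the moduli of continuity of the truncations of $f$ are $\ell^p$-summable (Lemma \ref{TRUNC}). The functions $u_j$ are, up to a constant, the lengths attached to the truncations.

Both ideas have a history. The truncation method is due to Maz'ya \cite{M}; for seminorms defined by differences, see \cite{BCLS}. Closest to our argument are the work of Tartar \cite{T}, who embedded Sobolev spaces, including anisotropic ones, into Lorentz spaces by combining estimates of translations with truncation at values of $f^*$, and the symmetrization by truncation of Mart\'in, Milman and Pustylnik \cite{MMP}. Averaging translates over a set twice as large as the support is familiar from the isoperimetric inequality of Coulhon and Saloff-Coste \cite{CS}. The passage from Theorem \ref{REAR} to Theorem \ref{MAIN} is a condensed form of Kolyada's argument in \cite[Section 4]{K23}. Our contribution is the direct construction of the functions $u_j$. No result of the papers cited above is used in the proofs.

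\section{Definitions and auxiliary propositions}

Throughout, $1\le p<\infty$, $|E|$ is the Lebesgue measure of $E$, and $1/\infty=0$. For a measurable function $\psi$ on $\R_+=(0,\infty)$ we write
$$
\|\psi\|_{L^r_*}=\left(\int_0^\infty|\psi(t)|^r\,\frac{dt}t\right)^{1/r}\quad(1\le r<\infty),
\qquad \|\psi\|_{L^\infty_*}=\sup_{t>0}|\psi(t)|.
$$

\subsection{Rearrangements and Lorentz spaces}

For $f\in L^p(\R^n)$, let $f^*$ be the nonnegative, nonincreasing, left-continuous function on $\R_+$ that is equimeasurable with $|f|$. We need only that $f^*(t)\to0$ as $t\to\infty$ and that
\begin{equation}\label{level}
|\{|f|>f^*(t)\}|\le t\le|\{|f|\ge f^*(t)\}|.
\end{equation}
The Lorentz norm is $\|f\|_{q,\theta}=\|t^{1/q}f^*(t)\|_{L^\theta_*}$.

\subsection{Moduli of continuity and Besov spaces}

Let $e_1,\dots,e_n$ be the standard basis of $\R^n$. For $g\in L^p(\R^n)$ put
$$
I_j(g;v)_p=\|g(\cdot+ve_j)-g\|_p,\qquad
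\omega_j(g;h)_p=\sup_{|v|\le h}I_j(g;v)_p,
$$
and
$$
\|g\|_{b^\alpha_{p,r;j}}=\|h^{-\alpha}\omega_j(g;h)_p\|_{L^r_*}.
$$
A function $f\in L^p(\R^n)$ belongs to $B^{\beta_1,\dots,\beta_n}_{p,\theta_1,\dots,\theta_n}(\R^n)$ if $\|f\|_{b^{\beta_j}_{p,\theta_j;j}}<\infty$ for every $j$.

We recall three standard properties of $\omega(h)=\omega_j(g;h)_p$. The function $I(v)=I_j(g;v)_p$ is even, continuous and subadditive, and $I(0)=0$. Also $I(v)\to2^{1/p}\|g\|_p$ as $v\to\infty$; this is clear when $g$ has compact support, and follows in general by approximation. Hence
\begin{equation}\label{values}
\omega\ \text{takes every value in the interval}\ (0,\|g\|_p).
\end{equation}
Next, subadditivity gives $\omega(\delta)\le\lceil\delta/h\rceil\,\omega(h)$, so that
\begin{equation}\label{quasi}
\min(1,h/\delta)\,\omega(\delta)\le2\,\omega(h)\qquad(h,\delta>0).
\end{equation}
Finally, for $0\le w\le h$ we average the inequality $I(w)\le I(v)+I(w-v)$ over $v\in[0,h]$ and get $I(w)\le 3h^{-1}\int_0^hI(v)\,dv$. By Jensen's inequality,
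\begin{equation}\label{aver}
\omega(h)^p\le\frac{3^p}h\int_0^hI(v)^p\,dv.
\end{equation}

\subsection{Averaging over a box}

\begin{lem}\label{BOX}
Let $0<s<\infty$, and let $g\in L^p(\R^n)$ vanish outside a set of measure at most $s$. Then there are positive numbers $\delta_1,\dots,\delta_n$ with $\delta_1\cdots\delta_n\le2s$ such that
\begin{equation}\label{box}
\|g\|_p\min(1,h/\delta_j)\le4n\,\omega_j(g;h)_p\qquad(h>0,\ 1\le j\le n).
\end{equation}
\end{lem}

\begin{proof}
If $\|g\|_p=0$, take $\delta_j=s^{1/n}$. Otherwise, use (\ref{values}) to choose $\delta_j>0$ with
$$
\omega_j(g;\delta_j)_p=\frac{\|g\|_p}{2n}.
$$
Then (\ref{box}) follows from (\ref{quasi}), and it remains to bound the volume of $Q=[0,\delta_1]\times\dots\times[0,\delta_n]$.

Translating in one variable at a time, we see that $\|g(\cdot+y)-g\|_p\le\|g\|_p/2$ for all $y\in Q$. On the other hand, for each fixed $x$ we have $g(x+y)=0$ for all $y$ outside a set of measure at most $s$. Therefore
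$$
(|Q|-s)\|g\|_p^p\le\int_{\R^n}\int_Q|g(x+y)-g(x)|^p\,dy\,dx\le\frac{|Q|}{2^p}\,\|g\|_p^p,
$$
and so $|Q|\le2s$.
\end{proof}

\subsection{Truncations}

Given $f\in L^p(\R^n)$, set for $k\in\Z$
\begin{equation}\label{gk}
a_k=f^*(2^k),\qquad g_k=\min(|f|,a_k)-\min(|f|,a_{k+2}).
\end{equation}
Note that $0\le g_k\le|f|$.

\begin{lem}\label{TRUNC}
For all $h>0$ and $1\le j\le n$,
$$
\Big(\sum_{k\in\Z}\omega_j(g_k;h)_p^p\Big)^{1/p}\le6\,\omega_j(f;h)_p.
$$
\end{lem}

\begin{proof}
The number $|g_k(x)-g_k(y)|$ is the length of the part of $(a_{k+2},a_k]$ lying between $|f(x)|$ and $|f(y)|$. No point belongs to more than two of these intervals. Hence
$$
\Big(\sum_k|g_k(x)-g_k(y)|^p\Big)^{1/p}\le\sum_k|g_k(x)-g_k(y)|\le2|f(x)-f(y)|.
$$
Taking $y=x+ve_j$ and integrating the $p$-th powers in $x$, we get
$$
\sum_kI_j(g_k;v)_p^p\le2^p\omega_j(f;h)_p^p\qquad(0\le v\le h).
$$
Now apply (\ref{aver}) to each $g_k$ and sum over $k$.
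\end{proof}

\section{Rearrangement estimates}

\begin{proof}[Proof of Theorem \ref{REAR}]
Let $a_k$ and $g_k$ be as in (\ref{gk}). By (\ref{level}), the function $g_k$ vanishes outside a set of measure at most $2^{k+2}$ and equals $a_k-a_{k+2}$ on a set of measure at least $2^k$. Let $\delta_{1,k},\dots,\delta_{n,k}$ be the numbers given by Lemma \ref{BOX} for $g=g_k$ and $s=2^{k+2}$. Define
$$
u_j(t)=\delta_{j,k}/8\qquad\text{for}\quad 2^k\le t<2^{k+1}.
$$
For such $t$ we have $u_1(t)\cdots u_n(t)\le8^{-n}2^{k+3}\le t$, which is (\ref{prod}). Moreover,
$$
t^{1/p}\varphi(t)\le2^{(k+1)/p}(a_k-a_{k+2})\le2\|g_k\|_p,
$$
and so, by (\ref{box}),
$$
t^{1/p}\varphi(t)\min\left(1,\frac h{u_j(t)}\right)
\le16\,\|g_k\|_p\min\left(1,\frac h{\delta_{j,k}}\right)
\le64\,n\,\omega_j(g_k;h)_p.
$$
Each interval $[2^k,2^{k+1})$ has $dt/t$-measure $\ln2<1$. Thus the left-hand side of (\ref{rear}) is at most $64n$ times the $\ell^r$-norm of the sequence $\{\omega_j(g_k;h)_p\}_{k\in\Z}$. Since $r\ge p$, this norm does not exceed the $\ell^p$-norm, and Lemma \ref{TRUNC} gives (\ref{rear}).
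\end{proof}

\section{Limiting embeddings}

\begin{proof}[Proof of Theorem \ref{MAIN}]
With $\varphi$ and $u_j$ as in Theorem \ref{REAR}, put
$$
\psi_j(t)=t^{1/p}\varphi(t)\,u_j(t)^{-\beta_j}.
$$
We claim that
\begin{equation}\label{psi}
\|\psi_j\|_{L^{\theta_j}_*}\le768\,n\,[\beta_j(1-\beta_j)]^{1/\theta_j}\,\|f\|_{b^{\beta_j}_{p,\theta_j;j}}.
\end{equation}
If $\theta_j=\infty$, this follows from (\ref{rear}) with $r=\infty$, on choosing $h=u_j(t)$ for each given $t$. If $r=\theta_j<\infty$, raise (\ref{rear}) to the power $r$ and integrate against $h^{-\beta_jr}\,dh/h$. Since
$$
\int_0^\infty\min(1,h/u)^r\,h^{-\beta_jr}\,\frac{dh}h=\frac{u^{-\beta_jr}}{r\beta_j(1-\beta_j)}\qquad(u>0)
$$
and $r^{1/r}\le2$, Fubini's theorem yields (\ref{psi}).

The numbers $\gamma_j=\beta/(n\beta_j)$ satisfy $\sum_j\gamma_j=1$ and $\sum_j\gamma_j/\theta_j=1/\theta$; in particular, $\theta\ge1$. By (\ref{prod}),
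$$
t^{1/q}\varphi(t)=t^{1/p}\varphi(t)\,t^{-\beta/n}\le\prod_{j=1}^n\psi_j(t)^{\gamma_j}.
$$
Also $f^*(t)=\sum_{m\ge0}\varphi(2^mt)$, because $f^*$ vanishes at infinity. Minkowski's inequality, followed by H\"older's, now gives
$$
\|f\|_{q,\theta}\le\sum_{m=0}^\infty2^{-m/q}\,\|t^{1/q}\varphi(t)\|_{L^\theta_*}
\le\frac1{1-2^{-1/q}}\prod_{j=1}^n\|\psi_j\|_{L^{\theta_j}_*}^{\gamma_j}.
$$
Inserting (\ref{psi}), we obtain (\ref{main}).
\end{proof}

\begin{rem}
The argument also covers the endpoint $\beta_j=1$, $\theta_j=p$. Take $r=p$ in (\ref{rear}), divide by $h$ and let $h\to0$. By monotone convergence,
$$
\|t^{1/p}\varphi(t)/u_j(t)\|_{L^p_*}\le384\,n\sup_{h>0}\frac{\omega_j(f;h)_p}h,
$$
and this can be used in place of (\ref{psi}). Taking $\theta_j=\infty$ for the indices with $\beta_j<1$, we recover the embedding of anisotropic Lipschitz spaces stated at the end of \cite[Section 4]{K23}.
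\end{rem}

\end{document}
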